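\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[english]{babel}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{exm}{Example}[section]
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill$\blacksquare$\par}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}

\title{FIRST EXIT TIMES OF L\'EVY-DRIVEN STOCHASTIC DIFFERENTIAL EQUATIONS WITH DEGENERATE MULTIPLICATIVE NOISE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the exit from a neighbourhood of a stable point under small multiplicative L\'evy noise of It\^o, Stratonovich or Marcus type. We prove the exponential limit law without regular variation and without any non-degeneracy assumption, for all positions of the boundary outside a set of arbitrarily small polynomial measure. The only condition on the noise is a moment condition. This condition is sharp, and the exceptional set cannot be removed. For heavy tails we also find the exact exit rate in two regimes in which one jump from the stable point cannot leave the domain.
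\end{abstract}

\section{Introduction}

Relaxation to a steady state is commonly modelled by an equation
\begin{equation}\label{eq:y}
Y_t=y+\int_0^t b(Y_s)\,ds,\quad t\ge0,
\end{equation}
with a stable point at the origin. Its trajectories stay forever in any invariant neighbourhood $\G$ of this point. An exit becomes possible once a small random force is added,
\begin{equation}\label{eq:x}
X_t=x+\int_0^t b(X_s)\,ds+\e\int_0^t F(X_{s-})\,dZ_s .
\end{equation}
One then asks whether the exit time $\tau$ is exponentially distributed in the limit $\e\to0$, and how large it is.

For non-degenerate Brownian noise the order of $\tau$ is given by the theory of Freidlin and Wentzell \cite{FW}. The exponential law was proved by Day \cite{Day}; see also Galves \textit{et al.} \cite{GOV} and Martinelli \textit{et al.} \cite{MOS}.

For noise with power tails the exit is caused by big jumps, see Godovanchuk \cite{God}, Imkeller and Pavlyukevich \cite{IP}, and Imkeller \textit{et al.} \cite{IPS}. Pavlyukevich \cite{Pav} treated \eqref{eq:x} for gradient drifts in the It\^o, Stratonovich and Marcus senses. He assumed that the jump measure is regularly varying, with tail $H$ and limit measure $m$. If $E$ is the set of jumps that carry the origin out of $\G$, his theorem states that
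\[
\E e^{-u\,m(E)H(1/\e)\tau}\to\frac1{1+u},\quad u>-1,\qquad\text{provided that } m(E)>0 .
\]
It is implicit there that jumps landing on $\partial\G$ have $m$-measure zero. H\"ogele and Pavlyukevich \cite{HP} extended this result to general attractors, and H\"ogele \cite{Hoe} to reaction--diffusion equations. In both papers one jump from the attractor causes the exit. Wang and Rhee \cite{WR1,WR2} obtained exit laws governed by several jumps for systems with truncated increments. Without truncation their result is again a one-jump theorem.

The condition $m(E)>0$ excludes natural models. It fails if the heavy-tailed noise acts on a parameter and so vanishes at the steady state. For Marcus equations it can fail even if $F$ has full rank everywhere.

In this paper we remove both this condition and regular variation. The strongest conceivable statement, an exponential law for every noise and every domain, is false (Examples \ref{ex:edge} and \ref{ex:mom}). Theorem \ref{t:1} shows that it becomes true under a sharp moment condition once a thin set of boundaries is discarded. Theorem \ref{t:2} gives conditions under which a prescribed boundary need not be discarded. Theorems \ref{t:3} and \ref{t:4} give exact rates when $m(E)=0$. In the It\^o and Stratonovich cases the exit is one very large jump from a small fluctuation around the origin. In the Marcus case any number of jumps may be needed. We consider only point attractors, and we do not have an explicit rate for every case covered by Theorem \ref{t:1}.

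Several ideas are borrowed. Loss of memory is derived from the merging of solutions driven by the same noise in \cite{MOS}. Distances weighted by a Lyapunov function are used in Hairer and Mattingly \cite{HM}. Discarding a thin set of radii is a known device for hitting times of deterministic systems, see Pawelec \textit{et al.} \cite{PUZ}. The splitting into big and small jumps follows \cite{IP,Pav}, and Theorem \ref{t:4} is a counterpart for Marcus flows of the several-jump principle of \cite{WR1,WR2}.

\section{Object of study}

\subsection{The underlying dynamical system}

Let $b\in C^1(\R^n,\R^n)$ have a bounded derivative, let $b(0)=0$, and let $B=b'(0)$ satisfy $\langle Bv,v\rangle<0$ for $v\ne0$. Let $\G\ni0$ be a bounded open set with $Y_t(\G)\subset\G$ for $t\ge0$. We assume that there is $U\in C^2$ such that
\begin{equation}\label{eq:U}
c|y|^2\le U(y)\le C|y|^2,\qquad \langle b(y),\nabla U(y)\rangle\le-c|y|^2
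\end{equation}
in a neighbourhood of $\overline\G$. This includes the gradient systems of \cite{Pav}, with $U$ the potential. Changing $U$ away from $\overline\G$, we may assume that $U\in C_b^2$ and $U(y)\asymp|y|^2\wedge1$ on $\R^n$. Throughout, $c$ and $C$ are positive constants independent of $\e$ and of the initial point.

Let $g(y)=\dist(y,\G)-\dist(y,\G^c)$ be the signed distance. It is $1$-Lipschitz. Put $\G_s=\{g<s\}$, so that $\G_0=\G$. Fix $s_0>0$ so small that \eqref{eq:U} holds on $\K=\{g\le2s_0\}$ and $Y_t\to0$ uniformly on $\K$. Fix $\varrho>0$ such that the ball $\{|y|\le3\varrho\}$ lies in $\G$ and $\langle b'(y)v,v\rangle\le-c|v|^2$ on it. There is $C_0\ge1$ such that for all $t\ge0$
\begin{align}
|Y_t(y)-Y_t(y')|&\le C_0e^{-ct}|y-y'|,&& y,y'\in\K,\label{eq:con}\\
g(Y_t(y))&\le g(y)/C_0,&& y\in\G.\label{eq:in}
\end{align}
For bounded $t$ both estimates hold because $Y_t$ is a bi-Lipschitz homeomorphism mapping $\G$ into itself. For large $t$ the trajectories lie in $\{|y|\le\varrho\}$, where the flow contracts.

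\subsection{The driving L\'evy process}

Let $Z$ be a L\'evy process in $\R^d$ with triplet $(A,\nu,\mu)$. Denote its Brownian part by $W$, its Poisson jump measure by $\Pi$, and the compensated measure by $\tilde\Pi$. Put $H(u)=\nu\{|z|>u\}$.

For measures on $\R^d\setminus\{0\}$, convergence means convergence of the integrals of bounded continuous functions vanishing near $0$. We call $\nu$ regularly varying if $H$ is regularly varying with an index $-r<0$ and
\[
\nu_\e:=\nu(\e^{-1}\,\cdot\,)/H(1/\e)\to m .
\]
This property is not assumed unless stated.

\subsection{SDE with multiplicative noise}

Let $F=(F_1,\dots,F_d)$ be a bounded $n\times d$ matrix function with bounded Lipschitz derivatives. Let $\varphi^w(x)$ be the value at time $1$ of the solution of $\dot y=F(y)w$, $y(0)=x$. Put
\begin{align*}
\Phi(x,w)&=x+F(x)w,&\ell(w)&=\log(1+|w|)&&\text{(It\^o, Stratonovich)},\\
\Phi(x,w)&=\varphi^w(x),&\ell(w)&=|w|&&\text{(Marcus)}.
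\end{align*}
All three versions of \eqref{eq:x} take the form
\begin{equation}\label{eq:sde}
\begin{aligned}
dX_t=b_\e(X_t)\,dt+\e F(X_t)\,dW_t&+\int_{|z|\le1}(\Phi(X_{t-},\e z)-X_{t-})\,\tilde\Pi(dt,dz)\\
&+\int_{|z|>1}(\Phi(X_{t-},\e z)-X_{t-})\,\Pi(dt,dz),
\end{aligned}
\end{equation}
see \cite{App,KPP}. In the It\^o case $b_\e=b+\e F\mu$. In the Stratonovich case one adds $\frac{\e^2}2\sum_{j,k}A_{jk}F_j'F_k$ to this drift. In the Marcus case one also adds $\int_{|z|\le1}(\Phi(x,\e z)-x-\e F(x)z)\,\nu(dz)$. The solutions $X_t(x)$ are strong Markov processes. Taylor's formula and Gronwall's lemma give
\begin{equation}\label{eq:co}
\begin{gathered}
\|b_\e-b\|_\infty+\operatorname{Lip}(b_\e-b)\le C\e,\qquad \operatorname{Lip}\Phi(\cdot,w)\le e^{C\ell(w)},\\
|\Phi(x,w)-x|\le C|w|,\qquad |\Phi(x,w)-x-F(x)w|\le C|w|^2,\\
\operatorname{Lip}(\Phi(\cdot,w)-\mathrm{id})\le C|w|\quad\text{for }|w|\le1 .
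\end{gathered}
\end{equation}

\section{The main results and examples}

\subsection{The first exit time}

For $s\in[0,s_0]$ put
\[
\tau_x^s=\inf\{t\ge0:X_t(x)\notin\G_s\},\qquad M_\e^s=\E\tau_0^s\in(0,\infty],\qquad \tau_x=\tau_x^0 .
\]
Fix any $\gamma\in(0,\frac12)$. We say that the \emph{exponential law with rate $\lambda_\e$} holds for $\G_s$ if
\begin{equation}\label{eq:law}
\lim_{\e\to0}\ \sup_{x\in\G_{-\e^\gamma}}\Big|\E e^{-u\lambda_\e\tau^s_x}-\frac1{1+u}\Big|=0\qquad\text{for all }u>-1 .
\end{equation}
This implies the convergence of all moments. The moment condition we need is
\begin{equation}\label{eq:M}
\int_{|z|>1}\ell(z)\,\nu(dz)<\infty .
\end{equation}

\begin{thm}\label{t:1}
Consider any of the three equations, with any $F$ and any L\'evy process satisfying \eqref{eq:M}. Let $N>0$. There are sets $\mathcal S_\e\subset[0,s_0]$ of Lebesgue measure at most $\e^N$ such that for every choice of $s=s(\e)\in[0,s_0]\setminus\mathcal S_\e$
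\begin{equation}\label{eq:main}
\lim_{\e\to0}\ \sup_{x\in\G_{-\e^\gamma}}\ \sup_{t\ge0}\big|\P(\tau_x^s>t)-e^{-t/M_\e^s}\big|=0,
\end{equation}
where $e^{-t/\infty}=1$. Along those $\e$ for which $M^s_\e<\infty$, the law \eqref{eq:law} holds with $\lambda_\e=1/M_\e^s$.
\end{thm}

By the Borel--Cantelli lemma, these conclusions hold for almost every fixed $s$ along any sequence with $\sum_j\e_j^N<\infty$. The next theorem concerns the domain $\G$ itself.

\begin{thm}\label{t:2}
Assume \eqref{eq:M}. The conclusions of Theorem \ref{t:1} hold for $s=0$ in each of the following cases.

\emph{(a)} The boundary is $C^2$, with outer normal $\mathbf n$. As $h\to0$, $h^{-1/\alpha}Z_h$ converges in law to $Z^0_1$, where $Z^0$ is strictly stable of index $\alpha\in(1,2]$. For each $y\in\partial\G$ the process $\langle\mathbf n(y),F(y)Z^0\rangle$ is not identically zero.

\emph{(b)} The equation is of It\^o or Stratonovich type. Every ray from the origin meets $\partial\G$ in a set of length zero. For some $a>0$ we have $H(u)=O(u^{-a})$ as $u\to\infty$ and $M_\e^0=O(\e^{-1/a})$. In polar coordinates $z=\rho\theta$, $\rho>1$, we have $\nu(dz)=k_\theta(\rho)\,d\rho\,\varsigma(d\theta)$ for a measure $\varsigma$ on the sphere, and $k_\theta(\rho)\le Ck_\theta(\rho')$ whenever $\rho\le\rho'\le2\rho$.
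\end{thm}

The convergence in (a) holds for every L\'evy process with $\alpha=2$ and $Z^0=W$. It also holds for every stable process of index $\alpha>1$. The conditions on $\nu$ in (b) hold for all stable laws and for finite sums of independent ones.

We turn to explicit rates. Suppose that
\[
F_j(y)=P_j(y)+o(|y|^{k_j}),\qquad y\to0,\quad 1\le j\le d,
\]
where $P_j$ is a homogeneous polynomial map of degree $k_j\ge0$. Put $P=(P_1,\dots,P_d)$ and
\[
|z|_*=\max_j|z_j|^{1/(k_j+1)},\qquad H_*(u)=\nu\{|z|_*>u\},\qquad \xi=\int_0^\infty e^{tB}F(0)\,dZ_t .
\]

\begin{thm}\label{t:3}
Consider the It\^o or the Stratonovich equation. Let $H_*$ be regularly varying with index $-\beta<0$, and let the image of $\nu/H_*(1/\e)$ under $z\mapsto(\e^{k_j+1}z_j)_{j\le d}$ converge to a measure $m_*$. Suppose that
\[
\Lambda:=\E\,m_*\{z:P(\xi)z\notin\G\}>0,\qquad \E\,m_*\{z:P(\xi)z\in\partial\G\}=0 .
\]
Then $\Lambda<\infty$, and \eqref{eq:law} holds for $\G$ with $\lambda_\e=\Lambda H_*(1/\e)$.
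\end{thm}

For the last theorem let $\mathcal C$ be a closed cone containing the support of $\nu$. Given $\delta_0>0$, put $\cR_0=\{0\}$ and
\[
\cR_j=\{Y_t(\Phi(y,w)):\ t\ge0,\ w\in\mathcal C,\ \dist(y,\cR_{j-1})\le\delta_0\}.
\]
A \emph{pattern} $(t,w)$ consists of $k$ jumps $w_1,\dots,w_k\in\mathcal C$ and $k-1$ gaps $t_1,\dots,t_{k-1}\ge0$. Put $x_1=\Phi(0,w_1)$, $x_{i+1}=\Phi(Y_{t_i}(x_i),w_{i+1})$ and $\Psi(t,w)=x_k$. Let $m_k$ be the measure $dt_1\cdots dt_{k-1}\,m(dw_1)\cdots m(dw_k)$ on patterns.

\begin{thm}\label{t:4}
Consider any of the three equations. Let $\nu$ be regularly varying, with any $r>0$, and let $k\ge1$. Suppose that $\overline{\cR_{k-1}}\subset\G$ for some $\delta_0>0$, and that
\[
\Lambda_k:=m_k\{\Psi\notin\G\}>0,\qquad m_k\{\Psi\in\partial\G\}=0 .
\]
Then $\Lambda_k<\infty$, and \eqref{eq:law} holds for $\G$ with $\lambda_\e=\Lambda_kH(1/\e)^k$.
\end{thm}

The case $k=1$ is the theorem of \cite{Pav}, with its boundary condition made explicit.

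\subsection{Examples}

\begin{exm}[Parametric noise]\label{ex:par}\upshape
Let $\G=(-1,1)$, $b(x)=-x$, and $F(x)=(1,x^k)$ on $[-2,2]$ with $k\ge1$. Let $Z^1$ be a standard Brownian motion and $Z^2$ a symmetric stable process with jump measure $|z|^{-1-\alpha}dz$. Here $m(E)=0$. We have $H_*(u)=\frac2\alpha u^{-(k+1)\alpha}$, the law of $\xi$ is $\mathcal N(0,\frac12)$, and $\Lambda=\E|\xi|^{k\alpha}$. For the It\^o and Stratonovich equations Theorem \ref{t:3} gives
\[
\E\tau_x\sim\frac{\alpha\sqrt\pi}{2\,\Gamma(\frac{k\alpha+1}2)}\,\e^{-(k+1)\alpha}.
\]
\end{exm}

\begin{exm}[It\^o and Marcus exit times of different orders]\upshape
Let $b(x)=-x$, and let $Z^1,Z^2$ be independent symmetric $\alpha$-stable processes, so that $\mathcal C$ can be taken to be the union of the axes. Let $F_1\ge0$ be smooth, $2$-periodic, and positive exactly where $\dist(x,2\mathbb Z)<\frac34$. Put $F_2(x)=F_1(x-1)$. Then $F$ has full rank everywhere.

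For the Marcus equation and $\delta_0<\frac14$ we have $\cR_j=(-j+\frac14,j-\frac14)$, $j\ge1$. Let $\G=(-a,a)$ with $k-\frac54<a<k-\frac14$ and $k\ge2$. Then $k$ large jumps along alternating axes, with short gaps, leave $\G$. Along each axis at most two values of $w_k$ lead to $\partial\G$. By Theorem \ref{t:4} the Marcus exit time has order $\e^{-k\alpha}$, while the It\^o exit time has order $\e^{-\alpha}$.
\end{exm}

\begin{exm}[The exceptional set cannot be removed]\label{ex:edge}\upshape
Let $b=-\nabla U$ with $U(y)=\frac12|y|^2+h(y_1)\sin y_2$ on $\R^2$. Here $h\ge0$ is smooth, has small $C^2$-norm, and is positive exactly on $(\frac12,\infty)$. Put
\[
\mathcal D=(-1,2)\times(-1,1),\qquad \G=\mathcal D\setminus\big([1,2)\times[0,1)\big).
\]
The drift points strictly inward on $\partial\G$. Let $F=(1,0)^T$, and let $Z$ be the compound Poisson process with $\nu(dz)=z^{-2}dz$ on $(1,\infty)$. Then $m(E)=1$.

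Start at the origin. Since $\dot X^2=-X^2-h(X^1)\cos X^2$, we have $X^2=0$ until $X^1$ first exceeds $\frac12$, and $X^2<0$ afterwards. By Lemma \ref{l:track} below, with probability tending to one this passage is a jump from a vanishing neighbourhood of the origin. Such jumps arrive at rate $(2+o(1))\e$. In the limit, half of them land in $[1,\infty)\times\{0\}$ and cause the exit. Otherwise $X^2$ becomes negative, and the exit from $\G$ coincides with the exit from $\mathcal D$. By Theorem \ref{t:4} the latter has rate $\e/2$. Hence
\[
\P(\e\tau_0>t)\to e^{-2t}+\int_0^te^{-2u}e^{-(t-u)/2}\,du=\tfrac13e^{-2t}+\tfrac23e^{-t/2}.
\]
No normalisation gives an exponential law. The example also shows that the condition on rays in Theorem \ref{t:2}(b) cannot be dropped.
\end{exm}

\begin{exm}[Condition \eqref{eq:M} is sharp]\label{ex:mom}\upshape
Let $Z$ be any real L\'evy process violating \eqref{eq:M}; in higher dimensions use a suitable coordinate. Let $\G=(-1,1)$, $s_0\le\frac12$, $b(x)=-x$, and $F(x)=\pm x$ on $[-2,2]$. Then $\tau_0^s=\infty$.

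In the Marcus case $X_t=x\exp(-t\pm\e Z_t)$ before the exit. Since $\E|Z_1|=\infty$, the Borel--Cantelli lemma and the zero--one law give $\limsup_j\pm Z_j/j=\infty$ a.s.\ for one choice of the sign. In the other two cases, with $F(x)=x$, the process $\log|X_t|$ before the exit is a L\'evy process with jumps $\log|1+\e\Delta Z|$. Its large positive jumps have infinite mean. By Fubini's theorem its large negative jumps have finite mean for almost every $\e$. For such $\e$ it drifts to $+\infty$. In all cases $\tau_x^s<\infty$ a.s.\ for $x\ne0$, so \eqref{eq:main} fails for every $s$.
\end{exm}

\section{Small noise estimates}

In this section we assume that $\int_{|z|>1}\log|z|\,\nu(dz)<\infty$, which is true under the hypotheses of all four theorems. In particular $H(u)\log u\to0$ as $u\to\infty$.

\subsection{Big and small jumps}

Define the process $I$ by
\[
X_t=x+\int_0^tb(X_u)\,du+I_t+\sum_{u\le t}\Delta X_u\,\mathbb I\{|\Delta Z_u|>\e^{-1/2}\}.
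\]
By \eqref{eq:sde} and \eqref{eq:co}, $I$ is the sum of three terms. They are a drift bounded by $C\e^{1/2}$, a Brownian integral with integrand bounded by $C\e$, and a compensated Poisson integral over $|z|\le\e^{-1/2}$ with integrand bounded by $C\e|z|$. For $p\ge2$, Kunita's inequality \cite[Theorem 4.4.23]{App} bounds the $p$-th moment of the supremum of the last term over a fixed time interval by
\[
C\e^p\Big(\int_{|z|\le\e^{-1/2}}|z|^2\,\nu(dz)\Big)^{p/2}+C\e^p\int_{|z|\le\e^{-1/2}}|z|^p\,\nu(dz).
\]
Consequently
\begin{equation}\label{eq:I}
\E\sup_{t\le T}|I_{t'+t}-I_{t'}|^p\le C(p,T)\,\e^{p/2},\qquad t'\ge0 .
\end{equation}
Fix $T_0$ such that $|Y_t|\le\varrho/2$ on $\K$ for $t\ge T_0$.

\begin{lem}\label{l:early}
Let $L>0$. Each of the following events has probability tending to one, uniformly in the indicated initial points.

\emph{(i)} For $x\in\K$: $|X_t|\le\varrho$ on $[T_0,L|\log\e|]$. For $x=0$ the same holds on $[0,L|\log\e|]$.

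\emph{(ii)} For $x\in\G_{-\e^\gamma}$: $\tau_x>L|\log\e|$.
\end{lem}
\begin{proof}
Let $\gamma<\gamma'<\frac12$. By \eqref{eq:I} and Gronwall's lemma,
\[
\P\Big(\sup_{t\le T_0}|X_{jT_0+t}-Y_t(X_{jT_0})|>\e^{\gamma'}\Big)\le T_0H(\e^{-1/2})+C\e^{1-2\gamma'}=o(1/|\log\e|).
\]
So with probability tending to one no such deviation occurs before time $L|\log\e|$. Then $|X_{jT_0}|\le\varrho/2+\e^{\gamma'}$ for $j\ge1$ by induction, and (i) follows. For (ii) use \eqref{eq:in} on the first interval.
\end{proof}

\begin{lem}\label{l:ui}
Let $s=s(\e)\in[0,s_0]$ and $\lambda_\e\to0$. Suppose that $\lambda_\e\tau_x^s$ converges in law to a standard exponential variable for every choice of $x=x(\e)\in\G_{-\e^\gamma}$. Then \eqref{eq:law} holds and $\lambda_\e M^s_\e\to1$.
\end{lem}
\begin{proof}
The function $\bar S(t)=\sup_{x\in\G_s}\P(\tau_x^s>t)$ is submultiplicative. Lemma \ref{l:early}(i) and the Markov property at $T_0$ give $\limsup\bar S(1/\lambda_\e)\le e^{-1}$. Thus $\bar S(t/\lambda_\e)\le(e^{-1}+o(1))^{\lfloor t\rfloor}$. So for each $v<1$ the variables $e^{v\lambda_\e\tau_x^s}$ are uniformly integrable for small $\e$.
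\end{proof}

\subsection{Motion between big jumps}

\begin{lem}\label{l:track}
Let $H(u)=O(u^{-a})$ for some $a>0$. For all $\delta,N>0$ there is $\eta\in(0,1)$ with the following property. For small $\e$ and every $x$ there is an event $\Omega_\e$ of probability at least $1-\e$ on which
\[
|X_t-Y_{t-t'}(X_{t'})|\le\delta
\]
whenever $0\le t'\le t\le\e^{-N}$, $X_{t'}\in\G$, and $|\Delta X|\le\eta$ on $(t',t]$. For such $t',t$, by \eqref{eq:in},
\begin{equation}\label{eq:safe}
g(X_{t'})<-2C_0\delta\quad\text{implies}\quad g(X_t)<-\delta .
\end{equation}
\end{lem}
\begin{proof}
Let $\Omega_\e$ be the event that on each interval $[j,j+1]$ with $j\le\e^{-N}$ the process $I$ oscillates by at most $\e^{1/4}$, and $Z$ has at most $L$ jumps larger than $\e^{-1/2}$. One interval fails with probability at most $C_p\e^{p/4}+H(\e^{-1/2})^{L+1}$. So $\P(\Omega_\e)\ge1-\e$ if $p$ and $L$ are large, depending only on $N$ and $a$.

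Choose $T$ with $C_0e^{-cT}\le\frac12$ in \eqref{eq:con}. On $\Omega_\e$, consider a subinterval of $[t',t]$ of length at most $T$. By Gronwall's lemma, $X$ stays there within $\vartheta=C(L\eta+\e^{1/4})$ of the solution of \eqref{eq:y} restarted at the left end. If $\vartheta\le s_0$, induction with \eqref{eq:con} gives $X_{t'+jT}\in\K$ and $|X_{t'+jT}-Y_{jT}(X_{t'})|\le2\vartheta$. At intermediate times the error is at most $(2C_0+1)\vartheta$. It remains to take $\eta$ small.
\end{proof}

\subsection{Two solutions driven by the same noise}

\begin{lem}\label{l:sync}
Assume \eqref{eq:M}. For $x,x'\in\K$ let $\theta$ be the first time at which $X(x)$ or $X(x')$ leaves $\K$. There is $c_1>0$ such that, uniformly in $x,x'\in\K$,
\[
\P\big(|X_t(x)-X_t(x')|\le\e^{-1}e^{-c_1t}\ \text{ for all }t\le\theta\big)\to1 .
\]
\end{lem}
\begin{proof}
Put $Q(x,x')=e^{aU(x)+aU(x')}|x-x'|^2$ with $a>0$.

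\step{1} Along two solutions of \eqref{eq:y}, the derivative of $\log Q$ at a point of $\K\times\K$ is at most
\[
-ac(|x|^2+|x'|^2)+2\langle b(x)-b(x'),x-x'\rangle/|x-x'|^2 .
\]
The second term is bounded, and it is at most $-2c$ if $|x|,|x'|\le\varrho$. So we can fix $a$ and $c_1>0$ such that the whole expression is at most $-5c_1$.

Suppose that $|v|,|v'|\le\zeta\le1$ and $|v-v'|\le\zeta|x-x'|$. Then for $j=1,2$ the $j$-th derivative of $u\mapsto Q(x+uv,x'+uv')$ on $[0,1]$ is bounded by $C\zeta^jQ(x,x')$. By \eqref{eq:co} this applies with $\zeta=C\e$ to $b_\e-b$ and to the columns of $\e FA^{1/2}$. It applies with $\zeta=C\e|z|$ to the jumps with $|z|\le1$. Let $\mathcal A_\e$ be the generator of the pair of solutions with the jumps $|z|>1$ removed. It follows that $\mathcal A_\e Q\le-4c_1Q$ on $\K\times\K$ for small $\e$.

\step{2} Since $U$ is bounded and Lipschitz, \eqref{eq:co} shows that any jump $z$ multiplies $Q$ by at most $e^{C\ell(\e z)}$. Put
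\[
\Sigma^\e_t=C\sum_{u\le t}\ell(\e\Delta Z_u)\,\mathbb I\{|\Delta Z_u|>1\}.
\]
By It\^o's formula, $e^{4c_1t-\Sigma_t^\e}Q(X_t(x),X_t(x'))$ stopped at $\theta$ is a non-negative supermartingale. Its initial value is bounded. So it stays below $1/\e$ with probability at least $1-C\e$.

By \eqref{eq:M} there is $\e_1$ with $\E\Sigma_1^{\e_1}<2c_1$. By the law of large numbers, $\Sigma_t^{\e_1}\le2c_1t$ after a finite random time $t_1$. Moreover $\Sigma^\e\le\Sigma^{\e_1}$ for $\e\le\e_1$, and $\Sigma^\e_{t_1}\to0$. Hence $\P(\Sigma_t^\e\le1+2c_1t\text{ for all }t)\to1$. On the intersection of the two events, $|X_t(x)-X_t(x')|^2\le\e^{-1}e^{1-2c_1t}$ for $t\le\theta$.
\end{proof}

\section{First exit time for general L\'evy noise}

Assume \eqref{eq:M} and fix $N>0$. Put $\delta_\e(t)=\e^{N+1}e^{-c_1t/2}$ and
\[
\sigma^\pm=\inf\{t\ge0:\ g(X_t(0))\ge s\pm\delta_\e(t)\},\qquad \Delta_\e(s)=\P(\sigma^+>\sigma^-+1).
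\]
Thus $\Delta_\e(s)$ is the probability that the solution comes very close to the boundary without clearly crossing it soon afterwards. Note that $\sigma^-\le\tau_0^s\le\sigma^+$.

\subsection{Loss of memory}

\begin{lem}\label{l:crit}
If $s=s(\e)\in[0,s_0]$ and $\Delta_\e(s)\to0$, then the conclusions of Theorem \ref{t:1} hold for this $s$.
\end{lem}
\begin{proof}
Write $S_x(t)=\P(\tau_x^s>t)$ and $S=S_0$. All terms $o(1)$ below are uniform in the time variables and in $x$.

\step{1} Put $t_\e=2(N+2)|\log\e|/c_1$. By Lemma \ref{l:early}, $\sigma^->t_\e$ with probability $1-o(1)$. If $x\in\G_{-\e^\gamma}$, then also $\tau_x^s>t_\e$ with probability $1-o(1)$. On the event of Lemma \ref{l:sync} for the pair $(x,0)$,
\[
|g(X_t(x))-g(X_t(0))|\le\delta_\e(t),\qquad t_\e\le t\le\theta .
\]
For $x\in\G_s$ we have $\tau_x^s\wedge\sigma^+\le\theta$. Hence with probability $1-o(1)$ we have $\tau_x^s\le\sigma^+$ if $x\in\G_s$, and $\tau_x^s\ge\sigma^-$ if $x\in\G_{-\e^\gamma}$. Since $\Delta_\e(s)\to0$, we get $\tau_x^s\le\tau_0^s+1$ and $\tau_x^s\ge\tau_0^s-1$, respectively, with probability $1-o(1)$.

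Next, Lemma \ref{l:early}(i) and the Markov property at time $(t-T_0)\vee0$ give
\begin{equation}\label{eq:ball}
\P\Big(\tau_0^s>t,\ \sup_{t\le u\le t+1}|X_u(0)|>\varrho\Big)=o(1).
\end{equation}
In particular $S(t)-S(t+1)=o(1)$. Therefore
\begin{equation}\label{eq:S}
S_x(t)\le S(t)+o(1)\quad(x\in\G_s),\qquad S_x(t)=S(t)+o(1)\quad(x\in\G_{-\e^\gamma}).
\end{equation}
The Markov property at time $t$, together with \eqref{eq:ball} and \eqref{eq:S}, yields
\begin{equation}\label{eq:mult}
S(t+t')=S(t)S(t')+o(1).
\end{equation}

\step{2} Consider those $\e$ with $M_\e^s=\infty$. Then $\sup_{x\in\G_s}S_x(t)=1$ for all $t$, since otherwise submultiplicativity would make the mean finite. So \eqref{eq:S} gives \eqref{eq:main}.

Now consider those $\e$ with $M^s_\e<\infty$, and put $\beta_\e=\inf\{t:S(t)\le e^{-1}\}$. Then $\beta_\e\to\infty$ by Lemma \ref{l:early}, and $S(\beta_\e)\to e^{-1}$ because $S(\beta_\e-1)-S(\beta_\e)=o(1)$. By \eqref{eq:mult}, $S(\beta_\e t)\to e^{-t}$ for rational $t$. By monotonicity the convergence is uniform in $t\ge0$. Now \eqref{eq:S} and Lemma \ref{l:ui} give $M_\e^s\sim\beta_\e$, and hence \eqref{eq:main} and \eqref{eq:law}.
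\end{proof}

\subsection{Proof of Theorem \ref{t:1}}

Put $R_j=\sup_{j\le t<j+1}g(X_t(0))$ for $j\ge0$. These variables do not depend on $s$. Suppose that $|R_j-s|>\delta_\e(j)$ for all $j$. If all $R_j<s$, then $\sigma^-=\infty$. Otherwise let $j$ be the first index with $R_j>s$. Then $j\le\sigma^-\le\sigma^+<j+1$. Hence
\[
\Delta_\e(s)\le\bar\Delta_\e(s):=\sum_{j\ge0}\P\big(|R_j-s|\le\delta_\e(j)\big).
\]
By Fubini's theorem,
\[
\int_0^{s_0}\bar\Delta_\e(s)\,ds\le2\sum_{j\ge0}\delta_\e(j)=C_1\e^{N+1}.
\]
So the set $\mathcal S_\e=\{s\in[0,s_0]:\bar\Delta_\e(s)>C_1\e\}$ has measure at most $\e^N$. Outside it Lemma \ref{l:crit} applies.\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{t:2}}

By Lemma \ref{l:crit} it suffices to show that $\Delta_\e(0)\to0$ for some $N$.

\smallskip\noindent\textbf{Case (a).} Put $h=\e^L$ and $a_\e=\e h^{1/\alpha}$. Since $\alpha>1$, we can choose $L$ with $h=o(a_\e)$, and then $N$ with $\e^{N+1}=o(a_\e)$. If $\sigma^-<\sigma^+$, then $|g(X_{\sigma^-})|\le\e^{N+1}$. By the strong Markov property and compactness, it suffices to prove that
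\begin{equation}\label{eq:cross}
\P\Big(\sup_{t\le h}g(X_t(y_\e))>\e^{N+1}\Big)\to1\quad\text{if }y_\e\to y\in\partial\G,\ g(y_\e)=o(a_\e).
\end{equation}
Put $Z^h_t=h^{-1/\alpha}Z_{ht}$ and $V_t=(X_{ht}(y_\e)-y_\e)/a_\e$. By \eqref{eq:co}, for $t\le1$,
\[
V_t=\int_0^tF(y_\e+a_\e V_{u-})\,dZ_u^h+O(h/a_\e)+O(a_\e[Z^h]_1).
\]
The L\'evy processes $Z^h$ converge in law to $Z^0$, so their triplets converge. Thus, outside an event of arbitrarily small probability on which a big jump occurs, $Z^h$ on $[0,1]$ is a bounded drift plus a martingale with bounded variance. It follows that $[Z^h]_1$ and $\sup_{t\le1}|V_t|$ are bounded in probability. The integrand therefore tends to $F(y)$, and $\sup_{t\le1}|V_t-F(y)Z_t^h|\to0$ in probability. Since $g$ is $C^1$ near $\partial\G$,
\[
a_\e^{-1}\sup_{t\le h}g(X_t(y_\e))\ \to\ \sup_{t\le1}\langle\mathbf n(y),F(y)Z_t^0\rangle\quad\text{in law}.
\]
A non-zero strictly stable real process of index $\alpha>1$ is centred. So it is positive at time $t$ with a positive probability that does not depend on $t$. By Blumenthal's law the limit is a.s.\ positive, which proves \eqref{eq:cross}.

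\smallskip\noindent\textbf{Case (b).} Fix $\delta$ with $2C_0\delta\le\varrho$. Take $\eta$ from Lemma \ref{l:track} with the time horizon $\e^{-1-1/a}$, which exceeds $\tau_0$ with probability $1-o(1)$. Call a jump of $X$ \emph{large} if its length exceeds $\eta$. Put $q(y)=\nu\{z:y+\e F(y)z\notin\G\}$ and $D=\operatorname{diam}\G$.

Fix $y\in\G$ and $\theta$ with $F(y)\theta\ne0$. For small $\e$, the jump length $l=\e\rho|F(y)\theta|$ has a density on $[\eta\wedge\varrho,\infty)$ with the same doubling property as $k_\theta$. So for $\eta'\in\{\eta,\varrho\}$ this density is bounded on $[\eta',2D]$ by $C(\eta')$ times the mass of $[2D,4D]$. All jumps of length at least $2D$ leave $\G$. Integrating over $\theta$ we obtain
\begin{align}
\nu\{z:|\e F(y)z|>\eta\}&\le C(\eta)\,q(y),&&y\in\G,\label{eq:b1}\\
\nu\{z:|g(y+\e F(y)z)|\le2C_0\delta\}&\le C\,\omega(4C_0\delta)\,q(y),&&|y|\le2\delta.\label{eq:b2}
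\end{align}
Here $\omega(t)=\sup_{|e|=1}\operatorname{Leb}\{l>0:|g(le)|\le t\}$. The constant in \eqref{eq:b2} does not depend on $\delta$, because the jumps counted there have lengths in $[\varrho,2D]$. The Lebesgue measures in the definition of $\omega$ are upper semicontinuous in $e$, and they decrease to zero as $t\downarrow0$ by the condition on rays. By Dini's theorem, $\omega(t)\to0$.

At most one jump in $(0,\tau_0]$ lands outside $\G$. So the compensation formula gives $\E\int_0^{\tau_0}q(X_t)\,dt\le1$. By \eqref{eq:b1}, the expected number of large jumps in $(0,\tau_0]$ is at most $C(\eta)$. Choose $T$ with $|Y_t|\le\delta$ on $\G$ for $t\ge T$. The probability that one of these jumps is followed by another large jump within time $T$ is at most $C(\eta)TH(c\eta/\e)\to0$.

Hence, by Lemma \ref{l:track}, with probability $1-o(1)$ all large jumps in $(0,\tau_0]$ start in $\{|y|\le2\delta\}$. By \eqref{eq:b2}, the probability that such a jump lands in $\{|g|\le2C_0\delta\}$ is at most $C\omega(4C_0\delta)$. If none does, then by \eqref{eq:safe} the process stays in $\{g<-\delta\}$ until it jumps into $\{g>2C_0\delta\}$. In that case $\sigma^-=\sigma^+$. Thus $\limsup\Delta_\e(0)\le C\omega(4C_0\delta)$, and we let $\delta\to0$.\hfill$\blacksquare$

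\section{First exit time of the It\^o and Stratonovich SDEs}

We prove Theorem \ref{t:3}. Its hypotheses imply that $H(u)=O(u^{-a})$ for some $a>0$. Put $\kappa=\max_jk_j/(k_j+1)<1$ and fix $\kappa\beta<p'<p<\beta$.

\step{1} For $\e v\in\G$ we have $|\e F_j(\e v)z_j|\le C\big(\e|z|_*(1+|v|)^\kappa\big)^{k_j+1}$. Hence
\begin{equation}\label{eq:jump}
|\e F(\e v)z|\wedge1\le C\e|z|_*(1+|v|)^\kappa .
\end{equation}
Potter's bound \cite[Theorem 1.5.6]{BGT} states that for $\beta'>\beta$ we have $H_*(u/t)\le Ct^{\beta'}H_*(u)$ if $t\ge1$ and $u/t$ is large. Since $\e^{-1}(1+|v|)^{-\kappa}\ge c\e^{\kappa-1}\to\infty$, it gives, for $\eta\in(0,1)$ and small $\e$,
\begin{equation}\label{eq:pot}
\nu\{z:|\e F(\e v)z|>\eta\}\le C(\eta)H_*(1/\e)(1+|v|)^{p'},\qquad \e v\in\G .
\end{equation}
As in \eqref{eq:jump}, $|P(v)z|\wedge1\le C|z|_*(1+|v|)^\kappa$. Since $m_*\{|z|_*>t\}=t^{-\beta}$,
\begin{equation}\label{eq:dom}
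m_*\{z:|P(v)z|\ge\varrho\}\le C(1+|v|)^{\kappa\beta}.
\end{equation}
Only columns with $k_j=0$ contribute to $F(0)$, so $|F(0)z|\le C|z|_*$. The jump measure of the infinitely divisible vector $\xi$ is the image of $dt\,\nu(dz)$ under $(t,z)\mapsto e^{tB}F(0)z$. It has a finite $p$-th moment outside the unit ball, so $\E|\xi|^p<\infty$. Thus $\Lambda<\infty$.

Fix $u>0$ and points $x=x(\e)\in\G_{-\e^\gamma}$. Write $\lambda=\lambda_\e$, $\tau=\tau_x$ and $V=X/\e$. Put
\[
L_\e=\E e^{-u\lambda\tau},\qquad \pi_\e(f)=\lambda\,\E\int_0^\tau e^{-u\lambda t}f(V_t)\,dt .
\]
The measure $\pi_\e$ has total mass $(1-L_\e)/u$. By Lemma \ref{l:ui} it suffices to show that $L_\e\to1/(1+u)$.

\step{2} We show that
\begin{equation}\label{eq:mom}
\limsup_{\e\to0}\pi_\e\big((1+|v|)^p\big)<\infty .
\end{equation}
Put $\phi(v)=(1+\e^{-2}U(\e v))^{1/2}$. On $\R^n$ we have $1\le\phi\le C/\e$, $|\nabla\phi|\le C$ and $|\nabla^2\phi|\le C/\phi$. On $\G/\e$ we have $\phi\asymp1+|v|$.

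Apply the generator $\mathcal L_\e$ of $V$ to $\phi^p$ at a point of $\G/\e$. By \eqref{eq:U}, the drift $b$ contributes at most $-c\phi^p+C\phi^{p-2}$. The remaining drift, the Brownian part and the jumps $|z|\le1$ contribute $O(\phi^{p-1})$. By \eqref{eq:jump}, a jump $z$ increases $\phi$ by at most $C(|F(\e v)z|\wedge\e^{-1})\le C|z|_*\phi^\kappa$. So the jumps $|z|>1$ contribute at most
\[
\phi^p\int_{|z|>1}\big((1+C|z|_*\phi^{\kappa-1})^p-1\big)\,\nu(dz).
\]
The integral is finite since $p<\beta$, and it tends to zero as $\phi\to\infty$. Hence $\mathcal L_\e\phi^p\le-c\phi^p+C$ on $\G/\e$. Dynkin's formula with discount rate $u\lambda$ gives
\[
c\,\pi_\e(\phi^p)\le\lambda\phi^p(x/\e)+C/u .
\]
Since $\lambda\e^{-p}\to0$, this proves \eqref{eq:mom}.

\step{3} Pass to a subsequence along which $\pi_\e$ converges weakly to a measure $\pi$ of mass $\chi$. Let $\mathcal P_T^\e$ be the semigroup of $V$, and let $f$ be bounded and Lipschitz. By the Markov property,
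\[
\pi_\e(\mathcal P^\e_Tf)=\lambda\,\E\int_0^\tau e^{-u\lambda t}f(V_{t+T})\,dt=\pi_\e(f)+O(\lambda).
\]
The coefficients $\e^{-1}b_\e(\e v)-F(\e v)\mu$ and $F(\e v)$ converge locally uniformly to $Bv$ and $F(0)$, and their Lipschitz constants are bounded. Hence the solution $V_T$ started at $v$ converges in probability, locally uniformly in $v$, to
\[
e^{TB}v+\int_0^Te^{(T-t)B}F(0)\,dZ_t .
\]
So $\pi$ is invariant for this Ornstein--Uhlenbeck process. Letting $T\to\infty$ shows that $\pi$ is $\chi$ times the law of $\xi$.

\step{4} Fix $\delta$ with $2C_0\delta\le\varrho$, and take $\eta$ from Lemma \ref{l:track} with $N=\beta+1$. For $\e v\in\G$ put
\begin{align*}
q_\e^-(v)&=\nu\{z:\ g(\e v+\e F(\e v)z)\ge0\},\\
q_\e^+(v)&=\nu\{z:\ g(\e v+\e F(\e v)z)\ge-2C_0\delta,\ |\e F(\e v)z|>\eta\}.
\end{align*}
We claim that
\begin{equation}\label{eq:sand}
\pi_\e(q_\e^-)/\lambda\le L_\e\le\pi_\e(q_\e^+)/\lambda+o(1).
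\end{equation}
By the compensation formula, the left-hand side is the contribution to $L_\e$ of the exits made by a jump from inside $\G$. For the upper bound, the event $\{\tau>\e^{-N}\}$ contributes $o(1)$. By Lemma \ref{l:early} we may assume that $\tau>T_0$ and $|X_{T_0}|\le\varrho$. On $\Omega_\e$, \eqref{eq:safe} then shows that $X$ has a jump longer than $\eta$ in $(T_0,\tau]$, and that the last such jump lands in $\{g\ge-2C_0\delta\}$. The compensation formula for these jumps gives the claim.

If $v_\e\to v$, then $\e^{-k_j}F_j(\e v_\e)\to P_j(v)$. By the portmanteau theorem,
\begin{align*}
\liminf q_\e^-(v_\e)/H_*(1/\e)&\ge m_*\{z:g(P(v)z)>0\},\\
\limsup q_\e^+(v_\e)/H_*(1/\e)&\le m_*\{z:g(P(v)z)\ge-2C_0\delta\}.
\end{align*}
We integrate these bounds with the help of Skorokhod's representation and Fatou's lemma. For the second one, \eqref{eq:pot} and \eqref{eq:mom} provide uniform integrability. Then \eqref{eq:sand} and the boundary hypothesis give
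\[
\chi\le\liminf L_\e\le\limsup L_\e\le\frac\chi\Lambda\,\E\,m_*\{z:g(P(\xi)z)\ge-2C_0\delta\}.
\]
By \eqref{eq:dom} and dominated convergence, the right-hand side tends to $\chi$ as $\delta\to0$. So $L_\e\to\chi$. On the other hand $\chi=\lim(1-L_\e)/u$. Hence $\chi=1/(1+u)$ along every such subsequence.\hfill$\blacksquare$

\section{First exit time of the Marcus SDE}

We prove Theorem \ref{t:4}. The argument applies to all three equations. The sets $\cR_j$ increase with $j$ and with $\delta_0$, and they are invariant under the flow. Decreasing $\delta_0$, we may assume that $g\le-\delta_0$ on $\cR_{k-1}$.

\step{1} A \emph{$\delta$-chain} for jumps $w_i$ and gaps $t_i$ is a sequence of points $y_i,x_i$ with
\[
|y_1|\le2\delta,\qquad x_i=\Phi(y_i,w_i),\qquad |y_{i+1}-Y_{t_i}(x_i)|\le2\delta .
\]
If $2\delta\le\delta_0$, then $\dist(y_i,\cR_{i-1})\le2\delta$ and $x_i\in\cR_i$ by induction. We claim that there are $c_2,T_1>0$ such that, for all small $\delta$, every $\delta$-chain whose pattern lies outside
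\[
\mathcal Q=\{(t,w):\ |w_i|\ge c_2\text{ and }t_i\le T_1\text{ for all }i\}
\]
satisfies $g(x_k)\le-\delta_0/2$.

Choose $T_1$ with $|Y_t|\le\delta_0/2$ on $\G$ for $t\ge T_1$. If $t_i>T_1$, then $|y_{i+1}|\le\delta_0$, and so $x_k\in\cR_{k-i}\subset\cR_{k-1}$. If $|w_i|<c_2$, then $\dist(x_i,\cR_{i-1})\le2\delta+Cc_2$. For $i=k$ this is enough if $c_2$ and $\delta$ are small. For $i<k$, \eqref{eq:con} and invariance give
\[
\dist(y_{i+1},\cR_{i-1})\le C_0(2\delta+Cc_2)+2\delta\le\delta_0 .
\]
So $x_{i+1}\in\cR_i$ and $x_k\in\cR_{k-1}$. The claim follows. In particular $\Lambda_k\le m_k(\mathcal Q)<\infty$.

Let $2C_0\delta<\delta_0/2$. Let $A_\delta^+$ be the set of patterns for which some $\delta$-chain has $g(x_k)\ge-2C_0\delta$. Let $A_\delta^-$ be the set of patterns for which every $\delta$-chain has $g(x_k)>0$. Both sets lie in $\mathcal Q$. The errors in a chain range over a compact set. Hence $A^+_\delta$ is closed and $A_\delta^-$ is open in the space of patterns. As $\delta\downarrow0$, the first set decreases to $\{\Psi\notin\G\}$ and the second increases to $\{\Psi\notin\overline\G\}$. Therefore
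\begin{equation}\label{eq:A}
m_k(A_\delta^\pm)\to\Lambda_k,\qquad\delta\to0 .
\end{equation}

\step{2} Fix $\delta$ so small that in addition $m_k(A_\delta^-)>0$ and $C_0\delta<\varrho$. Apply Lemma \ref{l:track} with $N=kr+1$. Choose $\eta'<c_2$ such that $\e|\Delta Z|\le\eta'$ implies $|\Delta X|\le\eta$. Choose $T\ge T_1$ with $|Y_t|\le\delta$ on $\G$ for $t\ge T$.

The jumps with $\e|\Delta Z|>\eta'$ arrive at the rate $h=H(\eta'/\e)\asymp H(1/\e)$. Group them into \emph{clusters}, that is, maximal sequences with gaps at most $T$. A cluster ends at time $T$ after its last jump. Its pattern consists of its gaps and of the values $w_i=\e\Delta Z$. Call a cluster \emph{dangerous} if it has more than $k$ jumps, or exactly $k$ jumps and a pattern in $A_\delta^+$. Call it \emph{fatal} if it has exactly $k$ jumps and a pattern in $A_\delta^-$.

Let $x\in\G_{-\e^\gamma}$. With probability $1-o(1)$ the event $\Omega_\e$ occurs, $\tau_x>T_0$, $|X_{T_0}|\le\varrho$, and no cluster starts before $T_0+T$. Consider this event, up to time $\e^{-N}$. By Lemma \ref{l:track}, each cluster that starts before the exit does so from $\{|y|\le2\delta\}$. The positions before and after its first $k$ jumps form a $\delta$-chain. By Step 1 and \eqref{eq:safe}, no exit occurs before the first dangerous cluster starts. The exit has occurred by the end of the first fatal cluster.

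\step{3} The clusters are i.i.d. The waiting times between them are independent of the clusters and exponential with parameter $h$. A cluster has more than $k$ jumps with probability at most $(hT)^k$. It has exactly $k$ jumps and a pattern in $A\subset\mathcal Q$ with probability
\[
(1+o(1))\,h^{-1}H(1/\e)^k\,(\operatorname{Leb}^{k-1}\otimes\nu_\e^{\otimes k})(A).
\]
Let $p^+$ and $p^-$ be the probabilities that a cluster is dangerous and fatal, respectively. By the portmanteau theorem,
\[
\limsup\frac{hp^+}{H(1/\e)^k}\le m_k(A_\delta^+),\qquad \liminf\frac{hp^-}{H(1/\e)^k}\ge m_k(A_\delta^-).
\]
The total waiting time before the first dangerous cluster is exponential with parameter $hp^+$. The total waiting time before the first fatal cluster is exponential with parameter $hp^-$. By Wald's identity, the time spent inside clusters up to the end of the first fatal one has mean $O(T/p^-)=o(H(1/\e)^{-k})$. All these times are $o(\e^{-N})$ in probability. Thus for $t>0$, uniformly in $x\in\G_{-\e^\gamma}$,
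\[
e^{-t\,m_k(A_\delta^+)}-o(1)\le\P\big(H(1/\e)^k\tau_x>t\big)\le e^{-t\,m_k(A_\delta^-)}+o(1).
\]
We let $\e\to0$, then $\delta\to0$, and conclude with \eqref{eq:A} and Lemma \ref{l:ui}.\hfill$\blacksquare$

\end{document}
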